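\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\CT}{\mathcal{C}_T}
\newcommand{\hC}{\hat{C}}
\newcommand{\Leff}{\mathcal{L}_{\rm eff}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf Holographic stress tensor with any number of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the one, two and three point functions of the holographic stress tensor for every parity even local Lagrangian $\cL(g^{ab},R_{abcd},\nabla R_{abcd},\dots,\nabla^N R_{abcd})$. The results hold for all $N$, in all boundary dimensions $d\geq3$, and are exact in the couplings. We first prove the conjecture of Sen and Sinha that covariant derivatives only shift the coefficients in their formulas. We then find the shifted coefficients in closed form. The central charge $\CT$ and the flux parameters $t_2,t_4$ follow from the value of the Lagrangian on two Einstein metrics, neither of which has to solve the field equations. For $d\geq5$, the product $\CT t_4$ is a single residue on a Taub--NUT metric. As an application we give the positive energy constraints on an arbitrary polynomial Weyl form factor.
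\end{abstract}

\tableofcontents

\section{Introduction}

The low energy action of a theory of gravity contains curvature invariants with arbitrarily many covariant derivatives. To use such an action in holography, one needs to know how it determines the correlators of the boundary stress tensor. Conformal symmetry leaves one constant, $\CT$, in the two point function. The parity even three point function contains two more, which appear in the energy flux in the direction $\mathbf n$ in a state created by $\epsilon_{ij}T^{ij}$ \cite{HM}:
\begin{equation}
\langle\mathcal E(\mathbf n)\rangle\propto 1+t_2\Big(\frac{\epsilon^*_{ij}\epsilon_{ik}n^jn^k}{\epsilon^*_{ij}\epsilon_{ij}}-\frac1{d-1}\Big)+t_4\Big(\frac{|\epsilon_{ij}n^in^j|^2}{\epsilon^*_{ij}\epsilon_{ij}}-\frac2{d^2-1}\Big).
\end{equation}
In $d=3$ the structure multiplying $t_2$ vanishes.

Sen and Sinha \cite{SS} obtained these constants for Lagrangians with at most two covariant derivatives, using the background field expansion of \cite{Miao}. They conjectured that more derivatives would only shift the coefficients in their formulas. Power counting does not settle this. In AdS a covariant derivative does not improve the falloff of the curvature, and terms of every derivative order contribute.

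Much has been learnt since. For Lagrangians without covariant derivatives, the linearized theory can be found by evaluating $\cL$ on an auxiliary curvature tensor \cite{BCMV}. For such Lagrangians Chen and L\"u \cite{CL} have listed $t_2,t_4$ through quartic order in general $d$, extending \cite{Li}. The linearized equations of theories with covariant derivatives are studied in \cite{ABCHL}. In even dimensions, Aros et al.\ \cite{Aros} recently related $\CT,t_2,t_4$ to terms in the Weyl anomaly, and their treatment of $\CT$ allows covariant derivatives. In any dimension, R\'enyi entropies of a sphere give $\CT$ and one combination of $t_2$ and $t_4$ \cite{Perl,HMS,CM}. Relations of a similar kind have been proposed for squashed spheres in $d=3,5$ \cite{squash}. To our knowledge there is no formula for $t_2$ and $t_4$ that covers a general Lagrangian in general dimension. We derive one here.

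Let us state the result. The action is $\int d^{d+1}x\sqrt g\,\cL$, where $\cL$ is any scalar built from the metric, the Riemann tensor and finitely many of its covariant derivatives, without the Levi-Civita tensor. We assume that AdS is a solution, whose radius we set to one, and that $\cL$ is smooth near the AdS values of its arguments. The couplings need not be small and massive modes are allowed. As in \cite{SS}, the bulk is classical, only the massless graviton is sourced, and correlators are taken at separated points.

We use two families of Euclidean Einstein metrics. The first is the hyperbolic black hole,
\begin{equation}\label{bh}
ds^2=\frac{dr^2}{f}+f\,d\tau^2+r^2dH_{d-1}^2,\qquad f=r^2-1-\frac{\mu}{r^{d-2}},
\end{equation}
where $dH_n^2$ is the metric of unit hyperbolic space. The second, needed only for $d\geq5$, is a Taub--NUT metric of the type found in \cite{NUT},
\begin{equation}\label{nut}
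ds^2=\frac{dr^2}{V}+V\sigma_3^2+(r^2-1)(\sigma_1^2+\sigma_2^2)+r^2dH_{d-3}^2,\qquad V=r^2-1-\frac{\mu\,r^{4-d}}{r^2-1}.
\end{equation}
Here the $\sigma_i$ are orthonormal left invariant forms on the unit $S^3$. Both metrics are AdS at $\mu=0$. Substitute them into $\cL$ and expand at fixed $r>1$:
\begin{equation}
\cL\big|_{\eqref{bh}}=\cL_0+\mu^2\ell_2(r)+\mu^3\ell_3(r)+\cdots,\qquad
\cL\big|_{\eqref{nut}}=\cL_0+\mu^2\tilde\ell_2(r)+\mu^3\tilde\ell_3(r)+\cdots.
\end{equation}
The coefficients are rational functions of $r$. From them we form three numbers,
\begin{equation}\label{M}
\begin{gathered}
M_2=\int_1^\infty dr\,r^{d-1}\ell_2,\qquad M_3=\int_1^\infty dr\,r^{d-1}\ell_3-\tfrac12\ell_2(1),\\
M_*=\Res_{r=1}\big[r^{d-3}(r^2-1)\,\tilde\ell_3\big].
\end{gathered}
\end{equation}
The one and two point functions are then
\begin{equation}\label{res1}
\langle T_{ij}\rangle=d\,\hC\,h^{(d)}_{ij},\qquad \CT=\frac{2\,\Gamma(d+2)}{(d-1)\pi^{d/2}\Gamma(d/2)}\,\hC,\qquad \hC=-\frac{\cL_0}{2d}+\frac{4M_2}{(d-1)^2},
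\end{equation}
where $h^{(d)}_{ij}$ is the coefficient of $z^d$ in the Fefferman--Graham expansion with a flat boundary. The three point function is given by
\begin{equation}\label{res2}
\hC t_4=\begin{cases}
360\,(2M_3+3M_2), & d=3,\\[2pt]
180\,(M_3+2M_2), & d=4,\\[4pt]
-\dfrac{2520\,M_*}{(d-2)(d-3)(d-4)}, & d\geq5,
\end{cases}
\end{equation}
and, for $d\geq4$,
\begin{equation}\label{res3}
(d-3)(2d-1)\,\hC t_2=\frac{4d}{d-2}\Big[6M_3+\frac{5d^2-10d+3}{d-1}M_2\Big]-\frac{7d^3-19d^2-8d+8}{(d+1)(d+2)}\,\hC t_4 .
\end{equation}
To use these formulas one does not need the field equations, a shockwave calculation, or a particular basis of invariants.

The paper is arranged as follows. In section \ref{sec:red} we reduce the general Lagrangian to an effective one with four couplings. In sections \ref{sec:two} and \ref{sec:three} we show that the two have the same one, two and three point functions, which proves the conjecture of \cite{SS}. In section \ref{sec:probe} we compute the four couplings and arrive at \eqref{res1}--\eqref{res3}. Section \ref{sec:app} contains an application and section \ref{sec:disc} a discussion. The curvature calculations are in the appendices.

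\section{Background field expansion with arbitrary derivatives}\label{sec:red}

Following \cite{Miao,SS}, define $\Delta R_{abcd}=R_{abcd}+g_{ac}g_{bd}-g_{ad}g_{bc}$ with the full metric. This is the sum of the Weyl tensor $W_{abcd}$ and terms linear in
\begin{equation}
E_{ab}=R_{ab}+d\,g_{ab}.
\end{equation}
We Taylor expand $\cL$ in the tensors $\nabla^k\Delta R$. By invariance under the orthogonal group, each order is a linear combination of complete contractions of factors $\nabla^kW$ and $\nabla^kE$. We call such contractions monomials.

Assign \emph{weight} one to each factor $\nabla^kW$ and weight two to each factor $\nabla^kE$, whatever the value of $k$. We will prove the off shell identity
\begin{equation}\label{nf}
\cL=\Leff+\nabla_aJ^a+\cN,\qquad \Leff=c_1\big(R+d(d-1)\big)+\alpha W^2+\beta I_1+\gamma\cX .
\end{equation}
Here $J^a$ is a polynomial whose terms have weight at least two. The remainder $\cN$ consists of monomials of weight at least four and of the Taylor remainder beyond third order. The invariants are $W^2=W_{abcd}W^{abcd}$ and
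\begin{equation}
I_1=W_{ab}{}^{cd}W_{cd}{}^{ef}W_{ef}{}^{ab},\qquad I_2=W_a{}^c{}_b{}^dW_c{}^e{}_d{}^fW_e{}^a{}_f{}^b,\qquad \cX=4I_1-8I_2 .
\end{equation}
The combination $\cX$ is the cubic Lovelock density of $W$. It involves an antisymmetrization over six indices, so it vanishes for $d\leq4$. In those dimensions we set $\gamma=0$.

A result of this form is suggested by the classification of three graviton amplitudes in flat space (see e.g.\ \cite{CEMZ}). We need more than a statement about amplitudes, because section \ref{sec:probe} relies on $J^a$ being covariant.

Call one monomial \emph{simpler} than another if it has higher weight, or if it has the same weight and fewer derivatives. Two operations produce only simpler terms. First, the commutator of two derivatives is a Riemann tensor. Its constant part removes two derivatives, and its $\Delta R$ part raises the weight. Second, the Bianchi identity expresses $\nabla^aW_{abcd}$ and $\nabla_{[a}W_{bc]de}$ through $\nabla E$, which has higher weight.

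Up to simpler terms, the derivatives acting on a factor $W$ can therefore be replaced by a commuting symbol $p$ which obeys
\begin{equation}\label{rules}
p^aW_{abcd}=0,\qquad p_{[a}W_{bc]de}=0,\qquad p^2W_{abcd}=0 .
\end{equation}
The third relation follows from the first two. Apart from the constant, the monomials of weight at most three are of the types $W$, $E$, $EW$, $WW$ and $WWW$. We take them in turn.

\subsection{Linear and quadratic terms}

Consider a contraction of a single factor $\nabla^kW$ with at most two free indices. Some index of $W$ is contracted with another index of $W$ or with a derivative. By tracelessness and \eqref{rules}, the tensor is a sum of simpler terms. Iterating, it is a sum of terms of weight at least two. This removes type $W$ without integration by parts. It also removes type $EW$, since after moving all derivatives off $E$ we are left with $E$ times such a tensor, which has weight at least four.

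A monomial of type $E$ is either a divergence or the trace $E^a{}_a$.

For type $WW$, let $p_1,p_2$ be the symbols for the two factors. Dropping divergences sets $p_2=-p_1$. Every possible contraction of a derivative index then vanishes by \eqref{rules}. The only monomial without derivatives is $W^2$, up to a factor.

\subsection{Cubic terms}

For type $WWW$, dropping divergences sets $p_1+p_2+p_3=0$. Together with $p_i^2=0$ this gives $p_i\cdot p_j=0$. We claim that every monomial containing a derivative vanishes under these rules.

View each of the two antisymmetric index pairs of the $i$th Weyl tensor as a matrix $F_i$, with the other pair as a spectator. Start at a derivative and follow its contraction. On entering a pair, leave through the other index of that pair and continue. The path can only end at another derivative. The monomial thus contains a string
\begin{equation}
p\,F_{i_1}F_{i_2}\cdots F_{i_l}\,p',\qquad p,p'\in\{p_1,p_2,p_3\}.
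\end{equation}
We use induction on $l$. For $l=0$ the string is $p\cdot p'=0$. For $l\geq1$, let $F_k$ be the last matrix. If $p'=p_k$ the string vanishes. The other two choices of $p'$ differ only by a sign, because their sum is $-p_k$. We may therefore take $p'$ to be any $p_j$ with $j\neq k$.

If $l=1$, either $p=p_k$ and the string vanishes, or we choose $p'=p$ and it vanishes by antisymmetry. If $l\geq2$, the string ends in $F_jF_kp'$. For $j=k$ it contains a trace of a Weyl tensor and vanishes. For $j\neq k$ we choose $p'=p_j$. Contracting the Bianchi identity for $F_j$ with $F_k$ gives
\begin{equation}
(F_j)_{ab}(F_k)^{bc}(p_j)_c=\tfrac12\tr(F_jF_k)\,(p_j)_a .
\end{equation}
The resulting monomial has a string of length $l-2$, which completes the induction.

Hence a cubic monomial with derivatives is a divergence plus simpler terms. Those without derivatives are spanned by $I_1$ and $I_2$ \cite{FKWC}.

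We now treat weights one, two and three in this order, lowering the number of derivatives at each weight. The process ends after finitely many steps and leaves $\cL_0+c_1E^a{}_a+\alpha W^2+\beta I_1+\gamma\cX$, plus a divergence and $\cN$. Only the first two terms enter the field equations evaluated on AdS. These equations require
\begin{equation}\label{c1}
c_1=-\frac{\cL_0}{2d},
\end{equation}
and \eqref{nf} follows.

\section{One and two point functions}\label{sec:two}

The Lagrangian $\Leff$ has no covariant derivatives, so it belongs to the class treated in \cite{SS}. It is shown there that its one and two point functions have the form in \eqref{res1}, with
\begin{equation}\label{dict1}
\hC=c_1+4(d-2)\alpha .
\end{equation}
This is the coefficient of the kinetic term of the massless graviton. In Einstein gravity it is $1/16\pi G$.

The other terms in \eqref{nf} do not change this coefficient. The divergence does not affect the field equations. At second order in the metric perturbation $h$, the only part of $\cN$ that survives is bilinear in the linearized tensor $E^L_{ab}$. When $E^L_{ab}=0$, this part vanishes together with its first variation, boundary terms included. A solution of the linearized Einstein equation therefore solves the linearized equations of $\cL$, and $\cN$ adds nothing to its action or its canonical momentum.

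Explicitly, in transverse traceless gauge $E^L_{ab}=-\frac12(\Box+2)h_{ab}$, and the quadratic action is
\begin{equation}
\tfrac14\int d^{d+1}x\sqrt g\;h^{ab}(\Box+2)\,P(\Box+2)\,h_{ab}
\end{equation}
for some polynomial $P$. The contribution of $\cN$ has two factors of $\Box+2$. It can change the massive spectrum, but it leaves $P(0)=\hC$ fixed. Thus \eqref{dict1} holds for $\cL$.

\section{Three point functions}\label{sec:three}

Take three boundary sources with disjoint supports, and let $h_1,h_2,h_3$ be the corresponding regular solutions of the linearized Einstein equation. The three point function is the coefficient of $\varepsilon_1\varepsilon_2\varepsilon_3$ in the action evaluated on $g_{\rm AdS}+\sum_i\varepsilon_ih_i$.

On this metric $W=O(\varepsilon)$ and $E=O(\varepsilon^2)$. A monomial of weight $w$ is then $O(\varepsilon^w)$, so $\cN$ does not contribute.

The divergence gives a flux through the cutoff surface at small $z$. In an orthonormal frame, $h_i$ and its covariant derivatives are bounded, and away from the support of the source they are $O(z^d)$. At each boundary point at least two of the $h_i$ have this falloff. The area element grows as $z^{-d}$, so the trilinear flux is $O(z^d)$ and vanishes in the limit. The same estimate applies to covariant boundary terms in the action.

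Hence $\cL$ and $\Leff$ have the same three point function. For $\Leff$ the shockwave calculation of \cite{SS} gives\footnote{In the notation of \cite{SS}, $c_6=2\alpha$, $\tilde c_7=\beta+4\gamma$ and $\tilde c_8=8\gamma$. The sign of their eighth invariant is the one for which cubic Lovelock gravity has $\tilde c_8=2\tilde c_7$. Equations \eqref{dict1} and \eqref{dict2} agree with the quadratic and cubic terms in eqs.\ (52)--(54) of \cite{CL}. The formula for $t_4$ also holds in $d=3$ \cite{Li,CL}.}
\begin{equation}\label{dict2}
\begin{aligned}
\hC t_2&=4d(d-1)\big[\alpha-3(3d+4)\beta+6(d-4)\gamma\big],\\
\hC t_4&=12d(d^2-1)(d+2)\,\beta .
\end{aligned}
\end{equation}
These formulas therefore hold for any number of covariant derivatives, as conjectured in \cite{SS}.

\section{The effective couplings in closed form}\label{sec:probe}

Carrying out the reduction of section \ref{sec:red} for a given Lagrangian would require keeping every commutator. We can avoid this. On any metric with $E_{ab}=0$, the identity \eqref{nf} reads
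\begin{equation}\label{onE}
\cL-\cL_0=\alpha W^2+\beta I_1+\gamma\cX+\nabla_aJ^a+O(W^4),
\end{equation}
where $J^a$ is at least quadratic in $W$ and its derivatives. On \eqref{bh} and \eqref{nut} we have $W=O(\mu)$, so the last term is $O(\mu^4)$. We will show that the numbers \eqref{M} vanish on $\nabla_aJ^a$. It is then enough to evaluate them on three algebraic invariants.

\subsection{The hyperbolic black hole}

Let the horizon have curvature $\kappa$ for the moment, so that $f=r^2+\kappa-\mu r^{2-d}$. In Eddington--Finkelstein coordinates the metric and its inverse are polynomial in $f$ and $r^{\pm1}$. The geometry is also unchanged by the scaling $(r,\kappa,\mu)\to(\lambda r,\lambda^2\kappa,\lambda^d\mu)$. It follows that every scalar monomial, and also $J^r/r$, is a polynomial in $\kappa/r^2$ and $x=\mu/r^d$. Each factor $\nabla^kW$ supplies at least one power of $x$. In particular the integrals in \eqref{M} converge and are elementary.

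For $\kappa=-1$ the horizon is at $r_h=1+\mu/2+O(\mu^2)$. Applied to the polynomial terms of \eqref{onE}, this gives
\begin{equation}
\int_{r_h}^\infty dr\,r^{d-1}(\cL-\cL_0)=M_2\mu^2+M_3\mu^3+O(\mu^4).
\end{equation}
The divergence contributes $[r^{d-1}J^r]_{r_h}^\infty$. At infinity this is $O(r^{-d})$, since $J^r/r$ is divisible by $x^2$. At the horizon, choose the period of $\tau$ that makes the metric smooth. Then $J^a$ is a smooth vector field and $dr$ vanishes at the tip, so $J^r(r_h)=0$. The divergence drops out.

The algebraic invariants are computed in appendix \ref{app:curv}:
\begin{equation}\label{bhinv}
\begin{aligned}
W^2&=d(d-1)^2(d-2)\,x^2,\\
I_1&=d(d-1)(d-2)(d^3-6d^2+11d-4)\,x^3,\\
\cX&=2d(d-1)(d-2)(d-3)(d-4)(2d-1)\,x^3 .
\end{aligned}
\end{equation}
Through order $\mu^3$, the integrals of $x^2$ and $x^3$ are $\mu^2/d-\mu^3/2$ and $\mu^3/2d$. Therefore
\begin{align}
M_2&=(d-1)^2(d-2)\,\alpha,\label{M2}\\
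\frac{2M_3}{(d-1)(d-2)}&=-d(d-1)\alpha+(d^3-6d^2+11d-4)\beta+2(d-3)(d-4)(2d-1)\gamma .\label{M3}
\end{align}
Equations \eqref{c1}, \eqref{dict1} and \eqref{M2} give \eqref{res1}. In $d=3$ we find $\beta=(2M_3+3M_2)/4$, and in $d=4$ we find $\beta=(M_3+2M_2)/24$. With \eqref{dict2}, these are the first two lines of \eqref{res2}.

Next we use \eqref{dict2} to eliminate $(d-4)\gamma$. The right hand side of \eqref{M3} becomes
\begin{equation}
-\frac{5d^2-10d+3}{3}\,\alpha+\frac{(d-3)(2d-1)}{12d(d-1)}\,\hC t_2+(7d^3-19d^2-8d+8)\,\beta .
\end{equation}
Multiplying by $12d(d-1)$ gives \eqref{res3}.

The combination of $t_2$ and $t_4$ in \eqref{res3} is exactly the one found by Chu and Miao in the second derivative of the twist operator dimension, eq.\ (19) of \cite{CM}. This is a check in all $d$. It is to be expected, because the action evaluated on an uncorrected black hole gives the first order shift of its free energy \cite{RS}.

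For $d\geq5$ the black hole is not enough. By \eqref{bhinv}, a combination of $I_1$ and $\cX$ with $\beta\neq0$ vanishes identically on it, for any mass and any $\kappa$. Adding this combination to $\cL$ changes $t_4$.

\subsection{The Taub--NUT metric}

The metric \eqref{nut} is singular at $r=1$ when $\mu\neq0$. This does no harm, since \eqref{onE} is a local identity and we use it only for $r>1$. The metric and its inverse are rational in $r$ and $\mu$, so each coefficient in the $\mu$ expansion of $J^r$ is rational in $r$.

The radial measure $r^{d-3}(r^2-1)$ does not depend on $\mu$. By symmetry, $J^a$ can only have components along $\partial_r$ and along the Killing vector dual to $\sigma_3$, and they depend only on $r$. Hence
\begin{equation}
r^{d-3}(r^2-1)\,\nabla_aJ^a=\partial_r\big[r^{d-3}(r^2-1)J^r\big].
\end{equation}
The derivative of a rational function has no residue, so the divergence does not contribute to $M_*$.

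The frame components of $W$ are exactly linear in $\mu$ (appendix \ref{app:curv}). Thus $W^2$ has no term of order $\mu^3$. In appendix \ref{app:res} we show that $\cX$ has zero residue, and we compute the residue of $I_1$. The result is
\begin{equation}\label{Mstar}
M_*=-24\binom{d+2}{7}\beta=-\frac{(d-2)(d-3)(d-4)}{2520}\times12d(d^2-1)(d+2)\,\beta .
\end{equation}
Comparing with \eqref{dict2} gives the last line of \eqref{res2}. This completes the derivation of \eqref{res1}--\eqref{res3}.

Equations \eqref{c1}, \eqref{M2}, \eqref{M3} and \eqref{Mstar} determine all the couplings in $\Leff$. These couplings are therefore independent of the choices made in the reduction. They also depend only on the restriction of $\cL$ to Einstein metrics.

\section{Application: Weyl form factors}\label{sec:app}

Consider the Lagrangian
\begin{equation}
\cL=c_1\big(R+d(d-1)\big)+W^{abcd}\cF(\Box)W_{abcd},
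\end{equation}
where $\cF$ is a polynomial of any degree. Write $\cF_0=\cF(-2d)$ and $\cF_1=\cF'(-2d)$.

On an Einstein metric the Bianchi identity gives $(\Box+2d)W=Q$, where $Q$ is quadratic in $W$ and
\begin{equation}\label{lich}
W^{abcd}Q_{abcd}=-(I_1+4I_2)=-3I_1+\tfrac12\cX .
\end{equation}
Expand $\cF$ in powers of $\Box+2d$. After integration by parts, the second and higher powers are bilinear in $Q$ and hence quartic in $W$. So $\alpha=\cF_0$, $\beta=-3\cF_1$ and $\gamma=\cF_1/2$, which gives\footnote{In the same way, each $\Box$ acting on a factor of a cubic term is replaced by $-2d$. For the term with coefficient $e_1$ in \cite{SS}, this shifts $\tilde c_7$ by $-2de_1$, opposite in sign to the shift quoted there.}
\begin{equation}\label{ff}
\begin{gathered}
\hC=c_1+4(d-2)\cF_0,\qquad \hC t_2=4d(d-1)\big[\cF_0+6(5d+4)\cF_1\big],\\
\hC t_4=-36d(d^2-1)(d+2)\,\cF_1 .
\end{gathered}
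\end{equation}
Every power of $\Box$ contributes to these expressions.

In $d=4$, positivity of the energy flux requires $1-\frac13t_2-\frac2{15}t_4$, $1+\frac16t_2-\frac2{15}t_4$ and $1+\frac13t_2+\frac8{15}t_4$ to be nonnegative \cite{HM,MPS}. For $\hC>0$ these conditions become
\begin{equation}
\begin{aligned}
\text{Tensor:}&\quad c_1-8\cF_0-576\cF_1\geq0,\\
\text{Vector:}&\quad c_1+16\cF_0+2880\cF_1\geq0,\\
\text{Scalar:}&\quad c_1+24\cF_0-4608\cF_1\geq0 .
\end{aligned}
\end{equation}
Whatever the degree of $\cF$, they confine $(\cF_0,\cF_1)/c_1$ to the triangle with vertices $(\frac14,-\frac1{576})$, $(\frac7{88},\frac1{1584})$ and $(-\frac{13}{248},-\frac1{17856})$.

\medskip
\noindent\textbf{Example: $(\nabla_eR_{abcd})^2$.} We use this term to illustrate the general formulas. On the black hole,
\begin{equation}
\nabla_eR_{abcd}\nabla^eR^{abcd}=d^2(d-1)^2(d^2-4)\,\frac{\mu^2f}{r^{2d+2}} .
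\end{equation}
In $d=4$ this gives $M_2=144$ and $M_3=-216$. By \eqref{res1}--\eqref{res3}, the term adds $64$ to $\hC$, $-6528$ to $\hC t_2$ and $12960$ to $\hC t_4$. These values agree with \eqref{ff} for $\cF(\Box)=-\Box$, and with the shifts found for this term in \cite{SS}.

\section{Discussion}\label{sec:disc}

We have expressed $\CT$, $t_2$ and $t_4$ through the value of the Lagrangian on two fixed families of metrics, for any number of covariant derivatives. The formulas are exact although these metrics do not solve the field equations. The reason is that, once the radius of the vacuum is fixed, the massless graviton has the same wavefunction in every theory. The quantities $\hC$, $\hC t_2$ and $\hC t_4$ are then linear in $\cL$. For the same reason the formulas apply term by term to a derivative expansion.

We have not computed four point functions. There the terms of weight four contribute, and they include infinitely many independent quartic Weyl invariants. The exchange of massless and massive modes also makes the answer nonlinear in $\cL$. Parity odd terms and nonlocal loop corrections are likewise outside our analysis.

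Finally, we used the residue $M_*$ only as a linear functional that vanishes on divergences. It isolates $t_4$ in every $d\geq5$, and it would be interesting to find its meaning in the boundary theory.

\appendix

\section{Curvature of the two metrics}\label{app:curv}

Both metrics have an orthonormal frame in which the only independent components of the Weyl tensor are
\begin{equation}
W_{abab}=w_{ab}\ \ (\text{no sum}),\qquad W_{0312}=2b,\qquad W_{0123}=W_{0231}=-b .
\end{equation}
Let $w$ be the symmetric matrix with entries $w_{ab}$ and zero diagonal.

The invariant $I_1$ is eight times the trace of the cube of $W$ acting on two forms. The invariant $I_2$ is the trace of the cube of the map $h_{ab}\mapsto W_{acbd}h^{cd}$. On diagonal $h$ this map is $w$, and on antisymmetric $h$ it is the operator on two forms. On symmetric off diagonal $h$ it has diagonal entries $-w_{ab}$, and entries $\pm3b$ linking $01$ with $23$ and $02$ with $13$. Hence
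\begin{equation}\label{I12}
\begin{aligned}
\tfrac18I_1&=\sum_{a<c}w_{ac}^3+12b^2(w_{03}+w_{12}+w_{01}),\\
I_2&=\tr w^3+12b^2(w_{03}+w_{12}-8w_{01}).
\end{aligned}
\end{equation}
In the terms containing $b$ we used $w_{01}=w_{02}=w_{13}=w_{23}$, which holds for \eqref{nut}.

\subsection{The black hole}

Here $b=0$. With $i,j$ along the horizon,
\begin{equation}
w_{\tau r}=\tfrac12(d-1)(d-2)\,x,\qquad w_{\tau i}=w_{ri}=-\tfrac12(d-2)\,x,\qquad w_{ij}=x .
\end{equation}
The eigenvalues of $w/x$ are $\frac12(d+1)(d-2)$, $-\frac12(d-1)(d-2)$, $0$, and $-1$ with multiplicity $d-2$. So $I_2=\frac14d(d-1)(d-2)(3d^2-9d+4)x^3$. Together with $W^2=4\sum_{a<c}w_{ac}^2$ and \eqref{I12}, this gives \eqref{bhinv}.

\subsection{The Taub--NUT metric}

Let $0$ label the radial direction, $1,2,3$ the directions $\sigma_{1,2,3}$, and $i,j$ the hyperbolic directions. With $s=r^2-1$, the sectional curvatures are
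\begin{equation}
\begin{gathered}
K_{03}=-\frac{V''}{2},\qquad K_{12}=\frac4s-\frac{(r^2+3)V}{s^2},\qquad K_{01}=K_{02}=K_{13}=K_{23}=\frac V{s^2}-\frac{rV'}{2s},\\
K_{0i}=K_{3i}=-\frac{V'}{2r},\qquad K_{1i}=K_{2i}=-\frac Vs,\qquad K_{ij}=-\frac{1+V}{r^2}.
\end{gathered}
\end{equation}
The remaining component is $2b=\pm(V/s)'$, with the sign set by the orientation. Define
\begin{equation}
y=1-\frac1{r^2},\qquad \phi=\frac{\mu\,r^{4-d}}{s^2},\qquad m=d-4,\qquad q=\frac{m(m+1)}2,
\end{equation}
so that $V=s(1-\phi)$. In units of $\phi$, the quantities $w_{ab}=K_{ab}+1$ and $b$ are
\begin{equation}\label{wnut}
\begin{gathered}
w_{03}=\frac4y+2m-1+qy,\qquad w_{12}=\frac4y-3,\qquad w_{01}=-\frac2y-\frac{m-2}2,\\
w_{0i}=-1-\frac{my}2,\qquad w_{1i}=1,\qquad w_{ij}=y,\qquad 4b^2=(1-y)\Big(\frac4y+m\Big)^2 .
\end{gathered}
\end{equation}
Every row of $w$ sums to zero, which verifies that $E_{ab}=0$. Counting multiplicities,
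\begin{equation}
\begin{aligned}
\sum_{a<c}w_{ac}^3&=w_{03}^3+w_{12}^3+4w_{01}^3+2(m+1)(w_{0i}^3+w_{1i}^3)+q\,w_{ij}^3,\\
\tfrac16\tr w^3&=2(w_{03}+w_{12})w_{01}^2+(m+1)\big(w_{03}w_{0i}^2+w_{12}w_{1i}^2+4w_{01}w_{0i}w_{1i}\big)\\
&\quad+2q\,w_{ij}(w_{0i}^2+w_{1i}^2)+\tfrac13q(m-1)\,w_{ij}^3 .
\end{aligned}
\end{equation}
Substituting \eqref{wnut} into \eqref{I12}, we find $I_1=8\phi^3\sum_{k=-3}^3T_ky^k$ with
\begin{equation}
\begin{gathered}
T_{-3}=384,\qquad T_{-2}=288(m-2),\qquad T_{-1}=24(6m^2-11m+10),\\
T_0=12(4m^3-6m^2+3m-2),\qquad T_1=\tfrac32m(7m^3-6m^2-5m-1),\\
T_2=3q^2(2m-3),\qquad T_3=q\big(q^2+1-\tfrac12m^2\big),
\end{gathered}
\end{equation}
and $\cX=16q\,\phi^3X(y)$ with
\begin{equation}
\begin{aligned}
X&=\frac{240}{y}+48(3m-4)+3(13m^2-23m-3)\,y\\
&\quad+\tfrac32m(4m^2-5m-11)\,y^2+\tfrac14(m-1)(m^2-4)(2m+3)\,y^3 .
\end{aligned}
\end{equation}

\section{The residues}\label{app:res}

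The residue of a one form does not depend on the local coordinate. We may therefore compute it at $y=0$, using
\begin{equation}
r^{d-3}(r^2-1)\,\phi^3\,dr=\tfrac12\mu^3\,(1-y)^{d-1}y^{-5}\,dy .
\end{equation}
For $\cX$, direct differentiation shows that
\begin{equation}
\frac{(1-y)^{d-1}X}{y^5}=-\frac{\partial}{\partial y}\Big\{(1-y)^d\Big[\frac{48}{y^5}+\frac{12(2m-3)}{y^4}+\frac{5m^2-11m-3}{y^3}+\frac{(m-1)(m-2)(2m+3)}{4y^2}\Big]\Big\}.
\end{equation}
Its residue therefore vanishes.

For $I_1$ the residue is $4\mu^3S(d)$, where
\begin{equation}
S(d)=\sum_{k=-3}^{3}(-1)^k\,T_k\binom{d-1}{4-k}.
\end{equation}
Since $T_k$ has degree $k+3$ in $d$, $S$ is a polynomial of degree at most seven. It is fixed by its values at $d=0,\dots,7$.

At $d=1$ all the binomial coefficients vanish. At $d=2,3,4$ only the terms with $k\geq5-d$ survive, and the corresponding $T_k$ are zero. The other four values are
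\begin{equation}
\begin{aligned}
S(0)&=384-1728+3600-4392+3150-1188+174=0,\\
S(5)&=-12+30-18-6=-6,\\
S(6)&=-288+720-630+270-120=-48,\\
S(7)&=288-4464+10980-10710+4860-1170=-216 .
\end{aligned}
\end{equation}
All eight values agree with $-6\binom{d+2}{7}$. Hence $S(d)=-6\binom{d+2}{7}$ for every $d$, which proves \eqref{Mstar}.

\end{document}
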